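\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Thompson's Group $F$ and Disjoint Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Staley's theorem that certain subgraphs
$\Gamma_k^l$ of the Cayley graph of Thompson's group $F$ are nonamenable.
Comparing the lengths of two intervals shows that the right translates of
$\Gamma_k^l$ by $x_0^l$ and by $x_1^{k+1}$ are disjoint. A count of paths
then gives the theorem, with an explicit isoperimetric constant.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Thompson's group $F$ has no nonabelian free subgroup \cite{BS85} and is not
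elementary amenable \cite{CFP96}, and for decades it was not known whether it
is amenable. F{\o}lner's criterion \cite{Fo55} turns this into a question
about the Cayley graph, and the same question can be asked of any subgraph.
Savchuk \cite{Sa08} and then Staley \cite{St09} showed that certain subgraphs
supported on the positive monoid are nonamenable. Staley's proof characterizes
their vertices by a complexity function on forest diagrams, builds a flow from
this characterization, and applies a theorem of Block and Weinberger
\cite{BW92}.

In September 2026 OpenAI released a proof that $F$ itself is nonamenable
\cite{OA26}, which has been streamlined by Kim and Lodha \cite{KL26} and by
Juschenko \cite{Ju26}. This gives a second route to Staley's theorem, since a
finite set in one of his subgraphs retains there at least half of the boundary
edges it has in $F$. That route proves much more, but even the streamlined
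arguments need extensive amenability, a recursively defined map into Hilbert
space, and the Benyamini--Sternfeld theorem \cite{BS83} on Lipschitz self-maps
of the Hilbert ball. The proof given here starts from the presentation of $F$
and quotes no other result.

Section~\ref{S:TGF} fixes conventions and writes down an action of $F$ on the
line. Section~\ref{S:DT} shows that two disjoint translates force a large
boundary. Section~\ref{S:NS} exhibits the translates, and so proves
\cite[Theorem 1.1]{St09} in the following quantitative form:

\begin{theorem} \label{T:main}
Let $k\geq 0$ and $l\geq 1$ be integers. Let $\Gamma_k^l$ be the subgraph of
the Cayley graph of $F$ induced by all products $wv$, with $w$ a positive word
of length at most $k$ in $x_0,x_1,x_2,\dots$ and $v$ an arbitrary positive
word in $x_0,\dots,x_l$. Then every finite set $A$ of vertices of
$\Gamma_k^l$ satisfies
\[
\#A\leq \max(l,k+1)\cdot\#\partial A,
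\]
where $\partial A$ is the edge boundary of $A$ in $\Gamma_k^l$. In
particular, $\Gamma_k^l$ is not amenable.
\end{theorem}

The closest earlier argument is Savchuk's proof of the case $k=l=1$
\cite[Section 5]{Sa08}. He also finds two disjoint translates, by $x_1x_0$ and
$x_1^2$, and obtains their disjointness from a complete description of the
graph. The action on the line is the one underlying the forest diagrams of
Belk and Brown \cite{BB05}, and Moore \cite{Mo13} uses sizes of subtrees to
separate translates in a related way. The contribution of this paper is
Proposition~\ref{P:disjoint}, which treats all $k$ and $l$ without describing
the graph.

\section{Thompson's Group $F$} \label{S:TGF}

We follow the conventions of \cite{Sa08,St09}, in which\footnote{The arXiv
version of \cite{St09} prints the relations as $x_ix_j=x_jx_{i-1}$ for $i>j$.
The range must be read as $i>j+1$, as its forest diagrams show, and this gives
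\eqref{E:pres}.}
\begin{equation} \label{E:pres}
F=\langle x_0,x_1,x_2,\dots \mid x_jx_i=x_{i+1}x_j
\text{ for } 0\leq j<i\rangle .
\end{equation}
A {\em positive word} is a word, possibly empty, in which no inverses occur.
The {\em Cayley graph} has vertex set $F$, with an edge labeled $x_i$ from $g$
to $gx_i$ for each $g\in F$ and $i=0,1$. We use the same symbol for an induced
subgraph and for its vertex set.

\begin{definition}
If $A$ is a set of vertices in a graph $\Gamma$, then $\partial A$ is the set
of edges of $\Gamma$ with exactly one endpoint in $A$. The graph is
{\em amenable} if $\#\partial A/\#A$ has infimum $0$ over the nonempty finite
sets $A$.
\end{definition}

Define increasing homeomorphisms of $\mathbb{R}$ by $x_0(t)=t+1$ and, for
$i\geq1$,
\[
x_i(t)=
\begin{cases}
t, & t\leq i-1,\\
2t-(i-1), & i-1\leq t\leq i,\\
t+1, & t\geq i.
\end{cases}
\]
Thus $x_i$ stretches $[i-1,i]$ to twice its length and moves the rest of the
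line rigidly. We use two evident properties, valid for all $i\geq0$:

\begin{enumerate}
\item[(a)] $x_i(t)=t+1$ for $t\geq i$.
\item[(b)] $x_i$ takes an interval of length $d$ to an interval of length at
least $d$ and at most $d+1$.
\end{enumerate}

Under composition, $(gh)(t)=g(h(t))$, these maps satisfy the relations
\eqref{E:pres}. Indeed, let $j<i$. For $t\leq i-1$ we have $x_j(t)\leq i$, so
both sides send $t$ to $x_j(t)$. For $t\geq i-1$ we have
$x_i(t)\geq t\geq j$, so by (a) both sides send $t$ to
$x_i(t)+1=x_{i+1}(t+1)$. Hence $F$ acts on $\mathbb{R}$. We do not need to
know that the action is faithful.

\section{Disjoint Translates} \label{S:DT}

The next proposition is a case of the easy direction of Gromov's doubling
criterion (see \cite{CGH99}). We include the standard count.

\begin{proposition} \label{P:count}
Let $\Gamma$ be an induced subgraph of the Cayley graph of $F$ with
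$\Gamma x_0\subseteq\Gamma$ and $\Gamma x_1\subseteq\Gamma$. Suppose that
$\Gamma x_0^m\cap\Gamma x_1^n=\emptyset$ for some $m,n\geq1$. Then
$\#A\leq\max(m,n)\cdot\#\partial A$ for every finite $A\subseteq\Gamma$.
\end{proposition}

\begin{proof}
From each $g\in A$ draw the two paths
\[
g,\ gx_0,\ \dots,\ gx_0^m \qquad\text{and}\qquad g,\ gx_1,\ \dots,\ gx_1^n,
\]
both of which lie in $\Gamma$. Since $Ax_0^m$ and $Ax_1^n$ are disjoint, these
$2\,\#A$ paths end at distinct vertices. So at least $\#A$ of them end outside
$A$, and each of those contains an edge of $\partial A$. A given edge lies on
at most $\max(m,n)$ of the paths, because such a path is determined by the
position of the edge along it.
\end{proof}

\section{Nonamenable Subgraphs of $F$} \label{S:NS}

It remains to find the two translates.

\begin{proposition} \label{P:disjoint}
The sets $\Gamma_k^l\,x_0^l$ and $\Gamma_k^l\,x_1^{k+1}$ are disjoint.
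\end{proposition}

\begin{proof}
Let $I=[0,1]$, and let $g=wv\in\Gamma_k^l$, with $w$ and $v$ as in
Theorem~\ref{T:main}.

We have $x_0^l(I)=[l,l+1]$. By (a), every letter of $v$ acts on $[l,\infty)$
as translation by $1$, so $vx_0^l(I)$ has length $1$. By (b), every letter of
$w$ adds at most $1$ to the length. Hence $gx_0^l(I)$ has length at most
$k+1$.

On the other hand, $x_1^{k+1}(I)=[0,k+2]$, and by (b) no letter of $g$
shortens an interval. Hence $gx_1^{k+1}(I)$ has length at least $k+2$.

Both bounds hold for every $g\in\Gamma_k^l$, so no element of $F$ lies in both
sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $l\geq1$, the letters $x_0$ and $x_1$ may be appended to $v$, so
$\Gamma_k^l$ is closed under right multiplication by both. By
Proposition~\ref{P:disjoint}, we may apply Proposition~\ref{P:count} with
$m=l$ and $n=k+1$.
\end{proof}

The same two translates recover the other conclusions of \cite{St09} about
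these graphs. Recall that a {\em Ponzi scheme} on a graph is a formal sum of
ordered pairs of vertices, at bounded distance and with bounded integer
coefficients, in which each vertex has greater total coefficient as a second
entry than as a first entry.

\begin{corollary}
The sum $\sum_{g\in\Gamma_k^l}\bigl((gx_0^l,g)+(gx_1^{k+1},g)\bigr)$ is a
Ponzi scheme on $\Gamma_k^l$.
\end{corollary}

\begin{proof}
The entries of each pair are at distance at most $\max(l,k+1)$. Each vertex
occurs twice as a second entry and, by Proposition~\ref{P:disjoint}, at most
once as a first entry.
\end{proof}

\begin{corollary}
Let $\mu$ be a finite, finitely additive measure on the subsets of
$\Gamma_k^l$, with $\mu(Sx_0)=\mu(Sx_1)=\mu(S)$ for all
$S\subseteq\Gamma_k^l$. Then $\mu(\Gamma_k^l)=0$.
\end{corollary}

\begin{proof}
Proposition~\ref{P:disjoint} gives
$\mu(\Gamma_k^l)\geq\mu(\Gamma_k^l\,x_0^l)+\mu(\Gamma_k^l\,x_1^{k+1})
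=2\mu(\Gamma_k^l)$.
\end{proof}

Any finite set of positive words lies in the monoid $\Gamma_0^l$ for some $l$.
The last corollary therefore also yields Staley's statement that a
right-invariant finitely additive probability measure on $F$ would vanish on
every finitely generated submonoid of the positive monoid.

\end{document}
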